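\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\munil}{\mu_{nil}}

\begin{document}

\title[Leading entries and faithful representations]{Leading entries and lower bounds for faithful representations of nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Cagliero and Rojas for the dimension of a faithful nilrepresentation of a filtered nilpotent Lie algebra. The proof counts pivots in an echelon basis and works over any field. For some filtrations the original statement is false, and we correct it. The same method proves their explicit bound in terms of the dimensions of the algebra and of its center.
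\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

We work with finite dimensional Lie algebras and representations over an arbitrary field. A \emph{nilrepresentation} is a representation by nilpotent operators. A \emph{filtration} of $\n$ is a chain of subspaces $\n_p\subset\dots\subset\n_1=\n$, not necessarily distinct, such that $[\n_i,\n_j]\subset\n_{i+j}$, where $\n_k=0$ for $k>p$.

For a nilpotent Lie algebra $\n$, let $\mu(\n)$ be the least dimension of a faithful representation, and $\munil(\n)$ that of a faithful nilrepresentation. These numbers measure how economical Ado's Theorem can be made, and they enter the study of affine structures on nilmanifolds \cite{Be}. Upper bounds come from constructions (see for instance \cite{BEdG}). Exact values are known for some families \cite{S,CR1,R,CR3}, and each of them requires a matching lower bound.

A general lower bound is due to Cagliero and Rojas \cite[Theorem 1.1]{CR2}. We prove it in the following form.

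\begin{theorem}\label{thm.main}
Let $\n_p\subset\dots\subset\n_1=\n$ be a filtration of a Lie algebra $\n\ne0$, with $\n_{p_0}$ central for a given $p_0\le p$. For $1\le k\le p_0$ put
\[
q_k=\begin{cases}
p_0-k, & \text{if } [\n_k,\n_{p_0-k+1}]=0,\\
p_0-1, & \text{otherwise.}
\end{cases}
\]
Given integers $a_0,\dots,a_p$, write $r_k=a_k+\dots+a_p$, with $r_k=0$ for $k>p$. Then $\munil(\n)\ge r_0^{\min}$, the least value of $r_0$ under the conditions

\medskip
\noindent
\begin{tabular}{lll}
\textup{(a)} & $a_0,a_p\ge1$ and $a_k\ge0$, & for $0<k<p$;\\[2mm]
\textup{(b)} & $\displaystyle\sum_{i=0}^{q_k}a_ir_{k+i}\ge\dim\n_k$, & for $1\le k\le p_0$;\\[5mm]
\textup{(c)} & $a_0r_k\ge\dim\n_k$, & for $p_0\le k\le p$.
\end{tabular}
\end{theorem}

The statement in \cite{CR2} is made in characteristic zero and has $p_0-k$ in place of $q_k$. \emph{If $p_0=p$ or $p_0\le2$, then $q_k=p_0-k$ for all $k$ and the two statements coincide. For every other pair $(p_0,p)$ the statement in \cite{CR2} is false}, already for the Heisenberg Lie algebra of dimension $3$ (see \S\ref{sec.counter}). So the change cannot be avoided. It affects only those $k$ with $[\n_k,\n_{p_0-k+1}]\ne0$.

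We also prove the explicit bound \cite[Theorem 1.2]{CR2}.

\begin{theorem}\label{thm.explicit}
Let $\n$ be $p$-step nilpotent, $p>1$. Let $n=\dim\n$ and let $z$ be the dimension of its center.
\begin{enumerate}[\upshape(1)]
\item If $n\ge\big((p-1)^2+p^2\big)z$, then $\munil(\n)\ge\sqrt{\frac{2p}{p-1}(n-z)}$.
\item If $n\le\big((p-1)^2+p^2\big)z$, then $\munil(\n)\ge\frac{n+3z}{2\sqrt z}$ for $p=2$, and
\[
\munil(\n)\ge\sqrt{\frac{2(p-1)}{p-2}\,n+\frac{2p(p-1)}{(p-2)^2}\,z}-\frac{2\sqrt z}{p-2}
\qquad\text{for } p>2.
\]
\end{enumerate}
In its range, each bound is at least $\sqrt{\frac{2(p+1)}{p}\,n}$.
\end{theorem}

In \cite{CR2} this is presented as a consequence of the first theorem. That deduction has a gap (see \S\ref{sec.gap}), and we give an independent proof.

The only earlier proof of Theorem \ref{thm.main} that we know is the original one. It chooses a sequence of Zariski generic vectors, decomposes all the $\n_k$ along this sequence, builds a special basis of the module, and determines the block shape of the resulting matrices. We need none of these steps. We take any triangularizing basis, keep one entry of each matrix, and count.

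The tools are classical. Passing to leading terms is Malcev's method for abelian subalgebras of semisimple Lie algebras \cite{Ma}; see \cite[\S3.1]{PS} for a modern account. Sorting indices by height is modeled on Mirsky's argument for posets \cite{Mi}. In \S\ref{sec.estimates} we use the argument by which Motzkin and Straus proved Tur\'an's Theorem \cite{MS}. Our contribution is to apply these tools to all the terms of a filtration at once. A related dimension bound for Lie nilpotent associative matrix algebras is proved in \cite{SBWZ}.

Section \ref{sec.leading} contains the one lemma we need, and \S\ref{sec.count} completes the proof of Theorem \ref{thm.main}. Examples are collected in \S\ref{sec.examples}, and Theorem \ref{thm.explicit} is proved in \S\ref{sec.estimates}.

\section{Leading positions associated to spaces of triangular matrices}\label{sec.leading}

Let $\fu_N$ be the Lie algebra of strictly upper triangular $N\times N$ matrices. Give the position $(i,j)$, $i<j$, and the matrix unit $E_{ij}$ the \emph{weight}
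\[
2^j-2^i=2^i+2^{i+1}+\dots+2^{j-1}.
\]
Different positions have different weights. The bracket of two matrix units of $\fu_N$ is either zero or, up to sign, a matrix unit whose weight is the sum of the two weights.

\begin{definition}
The \emph{leading position} of a nonzero $X\in\fu_N$ is the position of least weight at which $X$ has a nonzero entry. For a subspace $\fa\subset\fu_N$, let $L(\fa)$ be the set of leading positions of its nonzero elements.
\end{definition}

Clearly $\fa\subset\fb$ implies $L(\fa)\subset L(\fb)$.

\begin{lemma}\label{lem.leading}
Let $\fa$ and $\fb$ be subspaces of $\fu_N$.
\begin{enumerate}[\upshape(1)]
\item $|L(\fa)|=\dim\fa$.
\item If $(i,j)\in L(\fa)$ and $(j,l)\in L(\fb)$, then $(i,l)\in L([\fa,\fb])$. In particular $[\fa,\fb]\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order the coordinates by weight. Then $L(\fa)$ is the set of pivots of an echelon basis of $\fa$.

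(2) Take $X=E_{ij}+\cdots$ in $\fa$ and $Y=E_{jl}+\cdots$ in $\fb$, where the dots stand for terms of larger weight. Since weights add, $[X,Y]=E_{il}+\cdots$.
\end{proof}

\section{A count leading to the lower bound for \texorpdfstring{$\munil$}{mu nil}}\label{sec.count}

By Engel's Theorem \cite[\S3.3]{H}, over any field, a Lie algebra of nilpotent operators is strictly upper triangular in some basis. Hence a faithful nilrepresentation of dimension $N$ identifies $\n$ with a subalgebra of $\fu_N$.

\begin{theorem}\label{thm.count}
Let $\n_p\subset\dots\subset\n_1=\n$ be a filtration of a nonzero subalgebra of $\fu_N$. There are integers $a_0,\dots,a_p\ge0$ with sum $N$ and $a_0,a_p\ge1$ such that, for all $1\le k,m\le p$,
\[
[\n_k,\n_m]=0\quad\Longrightarrow\quad\dim\n_k\le\sum_{t=0}^{m-1}a_tr_{k+t}.
\]
\end{theorem}

\begin{proof}
Define the \emph{height} of an index by $h(1)=p$ and, for $1<i\le N$,
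\[
h(i)=\max\{k: L(\n_k)\text{ has a position in row } i\},
\]
with $h(i)=0$ if there is no such $k$. Let $a_t$ be the number of indices of height $t$, so that $r_t$ is the number of indices of height at least $t$. As $N\ge2$ and $h(N)=0$, we have $a_0,a_p\ge1$.

Suppose that $[\n_k,\n_m]=0$. Let $(i,j)\in L(\n_k)$ and $t=h(j)$. We claim that
\[
t<m\qquad\text{and}\qquad h(i)\ge k+t.
\]
This is clear if $t=0$. Otherwise, since $j>1$, there is a position $(j,l)\in L(\n_t)$, and Lemma \ref{lem.leading}(2) gives
\[
(i,l)\in L([\n_k,\n_t])\subset L(\n_{k+t}).
\]
Thus $[\n_k,\n_t]\ne0$, which forces $t<m$ and $k+t\le p$. The position $(i,l)$ then shows that $h(i)\ge k+t$.

For each $t<m$ there are therefore $a_t$ choices for $j$ and at most $r_{k+t}$ choices for $i$. Lemma \ref{lem.leading}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply Theorem \ref{thm.count} with $N=\munil(\n)$. The resulting integers satisfy (a) and $r_0=N$. Taking $m=q_k+1$ gives (b), and taking $m=1$ gives (c).
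\end{proof}

\section{Some examples and applications}\label{sec.examples}

\subsection{The correction is necessary}\label{sec.counter}
Let (b$'$) be condition (b) with $p_0-k$ in place of $q_k$, as in \cite{CR2}. Fix any $3\le p_0<p$. Let $\n$ be the Heisenberg Lie algebra, with basis $X,Y,Z$ and $[X,Y]=Z$, and put
\[
\n_1=\n_2=\n,\qquad \n_k=\langle Y,Z\rangle\quad(2<k<p_0),\qquad \n_k=\langle Z\rangle\quad(p_0\le k\le p).
\]
If $[\n_i,\n_j]\ne0$, then $i+j\le 2+(p_0-1)\le p$, so $Z\in\n_{i+j}$. Hence this is a filtration, and $\n_{p_0}$ is central. Also $\munil(\n)\le3$, because $\n\simeq\fu_3$.

However, (a) and (b$'$) force $r_0\ge4$. To see this, place $a_t$ points at height $t$. The left side of (b$'$) counts the pairs of points whose heights differ by at least $k$, the lower height being at most $p_0-k$. Suppose that $r_0\le3$. For $k=2$ three pairs must be counted. So there are three points, at heights $0,t,p$, with $2\le t\le p_0-2$. For $k=p_0-1$ only the pair at heights $0,p$ is then counted, whereas $\dim\n_{p_0-1}\ge2$. This is a contradiction.

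Requiring strict inclusions does not help. In $\fu_5$ take $p=4$, $p_0=3$ and
\begin{align*}
\n_4&=\langle E_{14},E_{15}\rangle, & \n_3&=\n_4+\langle E_{24},E_{25}\rangle,\\
\n_2&=\n_3+\langle E_{13},E_{34},E_{35}\rangle, & \n_1&=\n_2+\langle E_{23}\rangle.
\end{align*}
This is a filtration, since $[\n_1,\n_1]=\n_3$ is central and $[\n_2,\n_2]=\n_4$. For $k=2$, condition (b$'$) gives
\[
7\le a_0r_2+a_1r_3\le(a_0+a_1)r_2\le r_0^2/4.
\]
Thus $r_0\ge6$, although $\munil(\n_1)\le5$.

The error is in the staircase of \cite[Proposition 3.1]{CR2}. It treats $[\n_k,\n_h]$ as zero when $k+h>p_0$, while the definition of a filtration ensures this only when $k+h>p$.

\subsection{The explicit bound needs its own proof}\label{sec.gap}
In \cite[\S5.2]{CR2} the condition $a_0r_{p_0}\ge\dim\n_{p_0}$ is replaced by an equality, and this can raise the minimum. Consider the Heisenberg Lie algebra of dimension $11$, with $p=p_0=2$ and $\n_2$ its center. The triple $(2,2,2)$ satisfies (a), (b) and (c), so $r_0^{\min}\le6$. But Theorem \ref{thm.explicit}(1) asserts that $\munil(\n)\ge2\sqrt{10}>6$.

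\subsection{Nilradicals of type A}
Let $p\ge2$ and let $\n$ consist of the strictly block upper triangular matrices with $p+1$ diagonal blocks of positive sizes $a,b,\dots,b,c$. It is $p$-step nilpotent, and
\[
z=ac,\qquad n=ac+(p-1)b(a+c)+\tbinom{p-1}{2}b^2.
\]
If $b=a+c$, then part (1) of Theorem \ref{thm.explicit} applies and its bound is $pb$. If $a=c$ and $b\le2a$, then part (2) applies and its bound is $2a+(p-1)b$ (see \eqref{eq.beta} below). In both cases the defining representation attains the bound, so
\[
\munil(\n)=a+(p-1)b+c.
\]
The cases $a=b=c$ and $p=2$ are those treated in \cite[\S4]{CR2}.

\section{Estimates involving the center}\label{sec.estimates}

Write $C^1=\n$ and $C^{k+1}=[C^k,\n]$. Both parts of Theorem \ref{thm.explicit} come from one inequality.

\begin{proposition}\label{prop.tau}
Let $p\ge2$, let $\n$ be a subalgebra of $\fu_N$, and let $\z$ be a central subspace of $\n$ containing $C^p$. Put $n=\dim\n$ and $z=\dim\z$. For every real $\tau\ge1$,
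\begin{equation}\label{eq.tau}
2(n+z)-\frac{4z}{\tau}\le\Big(1-\frac1{p-1+\tau}\Big)N^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=2/\tau-1\le1$ and consider
\[
Q(x)=\sum_{(i,j)\in L(\n)}x_ix_j-\lambda\sum_{(i,j)\in L(\z)}x_ix_j
\]
on the real simplex $x_i\ge0$, $x_1+\dots+x_N=N$. By Lemma \ref{lem.leading}(1), the left side of \eqref{eq.tau} is $2Q(1,\dots,1)$.

Choose a point $x$ that maximizes $Q$ and has the smallest possible support $i_0<\dots<i_q$. Every pair $i<j$ in the support belongs to $L(\n)$. Otherwise $Q$ would be an affine function of $\varepsilon$ under $(x_i,x_j)\mapsto(x_i+\varepsilon,x_j-\varepsilon)$, and one of the two coordinates could be brought to zero without decreasing $Q$.

Since $[\n,\z]=0$, Lemma \ref{lem.leading}(2) shows that no pair in the support other than $(i_0,i_q)$ can belong to $L(\z)$. If $q\ge p$, the same lemma gives $(i_0,i_p)\in L(C^p)\subset L(\z)$, and so $q=p$. Thus there are two cases:
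\begin{itemize}
\item $q\le p$, and $(i_0,i_q)$ is the only pair of the support in $L(\z)$;
\item $q<p$, and no pair of the support is in $L(\z)$.
\end{itemize}
List the nonzero coordinates of $x$, padded with zeros, as $y_0,\dots,y_p$. Do this with $y_0=x_{i_0}$ and $y_p=x_{i_q}$ in the first case, and with $y_p=0$ in the second. Then $Q(x)=\sum_{u<v}y_uy_v-\lambda y_0y_p$, and therefore
\[
N^2-2Q(x)=\frac{(y_0+y_p)^2}{\tau}+\frac{1-\lambda}{2}(y_0-y_p)^2+\sum_{u=1}^{p-1}y_u^2\ \ge\ \frac{N^2}{p-1+\tau}.
\]
In the last step we dropped the middle term and applied the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.explicit}]
We use \eqref{eq.tau} with $N=\munil(\n)$ and $\z$ the center.

(1) Take $\tau=1$. The bound obtained is at least $\sqrt{2(p+1)n/p}$ exactly when $n\ge p^2z$, which holds by hypothesis.

(2) Let $\alpha=\sqrt z>0$. As $n>z$, we may define $\beta>0$ and $B$ by
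\begin{equation}\label{eq.beta}
n=\alpha^2+2(p-1)\alpha\beta+\tbinom{p-1}{2}\beta^2,\qquad B=2\alpha+(p-1)\beta.
\end{equation}
Solving for $\beta$ shows that $B$ is the bound stated in (2). The expression for $n$ increases with $\beta$ and equals $\big((p-1)^2+p^2\big)z$ at $\beta=2\alpha$. So the hypothesis says that $\tau=2\alpha/\beta$ is at least $1$. For this $\tau$ we have $p-1+\tau=B/\beta$ and $4z/\tau=2\alpha\beta$. Moreover \eqref{eq.beta} gives
\begin{equation}\label{eq.2n}
2n=B^2-2\alpha^2-(p-1)\beta^2.
\end{equation}
Hence \eqref{eq.tau} becomes
\[
\Big(1-\frac\beta B\Big)B^2\le\Big(1-\frac\beta B\Big)N^2,
\]
and $N\ge B$ because $\beta<B$. Finally, $2\alpha^2+(p-1)\beta^2\ge B^2/(p+1)$ by Cauchy--Schwarz, so \eqref{eq.2n} yields $B^2\ge2(p+1)n/p$.
\end{proof}

\begin{remark}
For a filtration with $\n_{p_0}$ central and $p_0\ge2$, Proposition \ref{prop.tau} applies with $p_0$ in place of $p$ and $\z=\n_{p_0}\supset C^{p_0}$. The same choices of $\tau$ give the filtered bounds of \cite[Theorem 3.6]{CR2}; if $\n_{p_0}=\n$, let $\tau\to\infty$. The choice $\tau=2$ gives \cite[Theorem 3.5]{CR2}. So these bounds remain valid for all filtrations.
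\end{remark}

\end{document}
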